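\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Noncompact contact metric manifolds\\ of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blair conjectured that a contact metric manifold of nonpositive sectional curvature is three-dimensional and flat. We give counterexamples in every dimension $2n+1\geq 5$ and determine the open manifolds that carry one. We then prove that the conjecture does hold for complete three-manifolds with scalar curvature bounded from below, and that no complete contact metric manifold, of any dimension, has pinched negative curvature.
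\end{abstract}

The subject of this paper is the sign of the curvature of a metric associated to a contact form on a noncompact manifold.
\vspace{1ex}

\noindent{\bf Definition}: A \emph{contact metric manifold} is a Riemannian manifold $M^{2n+1}$ with a unit vector field $\xi$ whose dual one-form $\eta$ satisfies
$$
d\eta(X,Y)=2\<JX,Y\>\quad\text{with}\quad J^2=-I+\eta\otimes\xi .
$$
Then $\eta$ is a contact form and $\xi$ is its Reeb field.
\vspace{1ex}

Flat examples exist in dimension three, and Blair \cite{b76} showed that they exist in no other. He conjectured that every nonflat contact metric manifold has some positive sectional curvature; see \cite{bbook}. Olszak \cite{ol} excluded constant negative curvature for $n\geq2$, and Lotta \cite{lo} treated the homogeneous case. Rukimbira \cite{ru} observed that a theorem of Zeghib \cite{ze} excludes strictly negative curvature on closed manifolds. In dimension three, Krouglov \cite{kr} proved the conjecture for a class of contact structures on closed manifolds and found a local counterexample. Etnyre, Komendarczyk and Massot \cite{ekm} showed that a complete three-dimensional example of nonpositive curvature is universally tight. After Krouglov's work, Blair \cite{b19} restated the conjecture for dimension at least five. Our first result disproves that statement.

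\begin{theorem}\label{open}
For a connected noncompact manifold $M^{2n+1}$, $n\geq1$, the following are equivalent:
\begin{itemize}
\item[(i)] $M$ carries a contact metric structure with sectional curvature $K\leq0$.
\item[(ii)] $M$ carries a contact metric structure with $K<-1$.
\item[(iii)] $TM\cong\R\oplus E\oplus E$ for some vector bundle $E$ of rank $n$.
\end{itemize}
\end{theorem}

This applies, for instance, to all open parallelizable manifolds of odd dimension at least three. The metrics are not claimed to be complete, and completeness changes the picture.

\begin{theorem}\label{pinched}
Let $M^{2n+1}$ be a complete contact metric manifold with $K\leq0$ and scalar curvature bounded from below. Then
$$
\sup\big\{K(\xi,X)+K(\xi,JX)\colon X\perp\xi,\ \|X\|=1\big\}=0 .
$$
In particular, no complete contact metric manifold has its sectional curvature between two negative constants.
\end{theorem}

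In dimension three we obtain the full conclusion of the conjecture.

\begin{theorem}\label{main}
A complete contact metric three-manifold with $K\leq0$ and scalar curvature bounded from below is flat.
\end{theorem}

We do not know whether the bound on the scalar curvature can be removed from the last two results. Nor do we decide whether there are complete noncompact examples with $K\leq0$ for $n\geq2$.

Our approach comes from the work of Dajczer, Kasioumis, Savas-Halilaj and Vlachos \cite{dksv} on minimal submanifolds with nullity. They combine the Riccati equation for the splitting tensor along a geodesic foliation with the Codazzi equation across it, obtain an elliptic inequality, and apply a Liouville theorem. We do the same for the Reeb foliation. Here the curvature enters the inequality in divergence form, so the Omori-Yau principle used in \cite{dksv} is not available. We use Theorem \ref{pinched} and a Hardy inequality instead. The proof of Theorem \ref{pinched} exploits the hyperbolicity of the flow, as in \cite{ze}, but needs neither recurrence nor a group action.

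\section{Preliminaries}

Set $\D=\xi^\perp$ and $R_\xi=R(\cdot,\xi)\xi$. Since $d\eta(\xi,\cdot)=0$, the orbits of the flow $\phi_t$ of $\xi$ are geodesics, and the flow preserves $\eta$, $d\eta$ and the volume. Up to sign, the \emph{splitting tensor} of the foliation by orbits is $BX=\n_X\xi$. We have
$$
B=J+H
$$
where $H$ is symmetric and $H\xi=0$. The next facts are well known; cf.\ \cite{bbook}.

\begin{proposition}
On $\D$ we have $HJ=-JH$, $\n_\xi J=0$ and
\be\label{ric}
-R_\xi=\n_\xi H+H^2-I .
\ee
Consequently, any unit vector $X\in\D$ satisfies
\be\label{sum}
K(\xi,X)+K(\xi,JX)=2-2\|HX\|^2 .
\ee
\end{proposition}

\proof The invariance of $d\eta$ reads $\n_\xi J+(HJ+JH)=0$. The first term anticommutes with $J$ and the second commutes with it, so both vanish. The Riccati equation $\n_\xi B+B^2+R_\xi=0$ now becomes \eqref{ric}. Since $\n_\xi H$ anticommutes with $J$, we get \eqref{sum}.\qed

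Theorems \ref{pinched} and \ref{main} can be proved on the universal cover. We may thus work under the assumption
\begin{itemize}
\item[$(*)$] $M$ is complete and simply connected, and $-K_0\leq K\leq0$ for a constant $K_0$.
\end{itemize}
Under $(*)$, the letters $C$ and $c$ denote positive constants that do not depend on the point of $M$ and may change from line to line.

\begin{proposition}\label{reg}
Under $(*)$, the tensor $B$ is bounded and uniformly H\"older continuous with exponent $1/2$. The maps $\phi_{\pm1}$ are uniformly of class $C^{1,1/2}$.
\end{proposition}

\proof Boundedness follows from \eqref{sum}. Up to constant factors, $*d\eta$ equals $\eta\wedge d\eta^{n-1}$ and $*\eta$ equals $d\eta^n$. Hence $\eta$ is a coclosed eigenform of the Hodge Laplacian, and $\n^*\n\xi$ is bounded by the Weitzenb\"ock formula. On balls of a fixed radius there are harmonic coordinates in which the metric is uniformly elliptic and uniformly bounded in $W^{2,p}$ for $p=4n+2$; see \cite{an}. Interior $L^p$ estimates bound $\xi$ in $W^{2,p}\subset C^{1,1/2}$, and both assertions follow.\qed

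Under $(*)$, the Busemann function $b_\zeta$ of a point $\zeta$ at infinity is of class $C^2$, with $\|\n b_\zeta\|=1$ and $0\leq\n^2b_\zeta\leq\sqrt{K_0}$. The vector $-\n b_\zeta$ points to $\zeta$. We will need the following two results.

\begin{proposition}\label{ball}
Let $\gamma$ be a geodesic of a Hadamard manifold that bounds no flat strip of width $\rho$. Then $\gamma(+\infty)$ and $\gamma(-\infty)$ have neighborhoods in the cone topology such that any geodesic from one to the other passes within distance $\rho$ of $\gamma(0)$.
\end{proposition}

\proof See \cite[Lemma III.3.1]{ba}.\qed

\begin{proposition}\label{gromov}
Let $\mathcal R$ be an open subset of a jet bundle of a natural bundle over a connected noncompact manifold $M$, invariant under local diffeomorphisms. If $\mathcal R\to M$ has a continuous section, then the natural bundle has a smooth section whose jets lie in $\mathcal R$.
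\end{proposition}

\proof This is Gromov's $h$-principle; see \cite[Theorem 7.2.3]{em}.\qed

The argument for the last result of this section is due to Fischer-Colbrie \cite{fc} and Shen and Ye \cite{sy}.

\begin{proposition}\label{conf}
Let $(M^3,g)$ be complete and noncompact, and let $V\in C^\infty(M)$ satisfy $\int Vu^2\leq\int\|\n u\|^2$ for all $u\in C_c^\infty(M)$. Then there is a conformal metric $\hat g$ with the following property. If $\gamma\colon[0,\ell]\to M$ is a minimizing geodesic of $\hat g$, parametrized by the arc length of $g$, then
$$
\int_0^\ell\Big(V+\frac12\Ric(\gamma',\gamma')\Big)\chi^2\,ds\leq\int_0^\ell\chi'^2\,ds
$$
for any Lipschitz function $\chi$ that vanishes at both ends.
\end{proposition}

\proof By \cite[Theorem 1]{fcs} there is $\psi>0$ with $\Delta\psi+V\psi=0$. Set $\sigma=2\log\psi$ and $\hat g=e^{2\sigma}g$. Along $\gamma$ we have $\n_{\gamma'}\gamma'=\n\sigma-\sigma'\gamma'$, and the formula for a conformal change gives
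$$
\widehat{\Ric}(\gamma',\gamma')=\Ric(\gamma',\gamma')-\sigma''-\Delta\sigma .
$$
Apply the second variation formula to two orthonormal $\hat g$-parallel normal fields multiplied by $e^{\sigma/2}\chi$. After an integration by parts,
$$
\int_0^\ell\big(\Ric(\gamma',\gamma')-\Delta\sigma\big)\chi^2\,ds\leq\int_0^\ell\Big(2\chi'^2+\frac12\sigma'^2\chi^2\Big)ds .
$$
It remains to use $-\Delta\sigma=2V+\|\n\sigma\|^2/2$.\qed

\section{Negatively curved examples}

We first construct a local model with enough symmetry to be placed at every point of a manifold. Let $O(n)$ act on $\R\times\R^n\times\R^n$ diagonally on the last two factors.

\begin{lemma}\label{model}
A neighborhood of the origin in $\R^{2n+1}$ carries an $O(n)$-invariant contact metric structure with $K<-1$.
\end{lemma}

\proof Use coordinates $(t,z)$ with $z=(x,y)$, and set
$$
\eta=dt+\sum_j(x_jdy_j-y_jdx_j).
$$
Let $G(t,z)$ be positive definite symmetric symplectic matrices, regarded as quadratic forms in $dz$. Then $\eta^2+G$ is a contact metric with $\xi=\partial_t$.

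Let $h(z)$ be the matrix of the complex hyperbolic metric with $-4\leq K\leq-1$ in $U(n)$-equivariant Darboux coordinates with $h(0)=I$. It is symplectic and even in $z$. For a constant $\mu\geq0$ take
$$
G(t,z)=A_t\,h(\mu z)\,A_t,\quad A_t=\operatorname{diag}(e^{3t}I,e^{-3t}I).
$$
The resulting structure is $O(n)$-invariant.

Along the $t$-axis, $H=\operatorname{diag}(3I,-3I)$ is invariant under the flow. Hence $\n_\xi H=BH-HB=2JH$ there, and \eqref{ric} gives $-R_\xi=2JH+8I\geq2I$.

At the origin, the one-jet of the metric does not depend on $\mu$. The two-jet depends on it only through $\mu^2$ times the quadratic part of $h$. Therefore $K(X,Y)\leq C-\mu^2$ for orthonormal $X,Y\in\D$ at that point, with $C$ independent of $\mu$. Choose $\mu$ with $C-\mu^2\leq-2$.

Finally, the isometry $z\mapsto-z$ shows that $\<R(X,Y)Y,\xi\>=0$ at the origin. Thus
$$
K(\cos\theta\,\xi+\sin\theta\,X,Y)=\cos^2\theta\,K(\xi,Y)+\sin^2\theta\,K(X,Y)\leq-2 .
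$$
Every plane at the origin is of this form, and the lemma follows by continuity.\qed

\noindent\emph{Proof of Theorem \ref{open}:} Clearly (ii) implies (i). If (i) holds, then $H$ is nonsingular on $\D$ by \eqref{sum}. The sum $E$ of its positive eigenspaces is a vector bundle, and $JE$ is the sum of the negative ones. This gives (iii); compare \cite{kr} for $n=1$.

Assume (iii). A contact form $\eta$ and an arbitrary Riemannian metric $g_0$ determine a contact metric $g$ as follows. On $\ker\eta$ write $d\eta=2g_0(P\cdot,\cdot)$ and set $g=g_0(\sqrt{-P^2}\,\cdot,\cdot)$. Then declare the Reeb field to be a unit normal to $\ker\eta$. The construction commutes with diffeomorphisms, depends smoothly on $g_0$ and the one-jet of $\eta$, and returns $g_0$ if this is already a contact metric for $\eta$. Hence the three-jets of pairs $(\eta,g_0)$ such that $\eta$ is contact and $g$ has $K<-1$ form an open invariant set $\mathcal R$.

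The splitting in (iii) reduces the structure group of $TM$ to $O(n)$, acting as above. Given an adapted frame $F\colon\R^{2n+1}\to T_xM$, transport the model in Lemma \ref{model} by $\exp_x\circ F$, where $\exp$ belongs to any fixed metric. By invariance, the three-jet obtained at $x$ does not depend on $F$. This defines a continuous section of $\mathcal R$, and Proposition \ref{gromov} yields (ii).\qed

\section{The proof of Theorem \ref{pinched}}

In this section we assume $(*)$. The first lemma is a maximum principle for the angle between $\xi$ and a geodesic. Its proof is a degree argument in the style of Wa\.zewski.

\begin{lemma}\label{angle}
There are $\delta_0>0$ and $C_1\geq1$ with the following property. If $\sigma\colon[0,T]\to M$ is a unit speed geodesic and $\vartheta(t)=\|\xi(\sigma(t))-\sigma'(t)\|\leq\delta_0$ on $[0,T]$, then
$$
\vartheta\leq C_1\max\{\vartheta(0),\vartheta(T)\}.
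$$
\end{lemma}

\proof The field $v=\xi-\sigma'$ satisfies $v'=-Bv$, so $\vartheta$ changes by a bounded factor in unit time. It thus suffices to estimate $\vartheta(t)$ for $t\leq T-1$.

Extend $\sigma$ to a line and write the points of $M$ as $\exp_{\sigma(t)}y$ with $y\perp\sigma'(t)$. The function $r=\|y\|$ is convex. By \eqref{sum}, for $\delta_0$ small the form $\<H\cdot,\cdot\>$ on $\sigma'(t)^\perp$ has $n$ eigenvalues at least $1/2$ and $n$ eigenvalues at most $-1/2$. Let $E^\pm(t)$ be the corresponding subspaces. Integrating along $s\mapsto\exp_{\sigma(t)}sy$ and using Proposition \ref{reg}, we find
$$
\xi(r^2/2)=\<\xi(\sigma(t)),y\>+\<Hy,y\>+O(r^{5/2}).
$$
Hence there is $r_0\in(0,1/4]$ such that
\be\label{cone}
\pm\xi(r)\geq r/4-\vartheta(t)\quad\text{if}\quad y\in E^\pm(t),\ \ 0<r\leq r_0 .
\ee
Decreasing $r_0$ and $\delta_0$, we may assume that $\delta_0\leq r_0/8$ and that $dt(\xi)\geq1/2$ on the tube $r\leq r_0$, $0\leq t\leq T$. In the tube, the orbits are then the graphs of the solutions $y(t)$ of an ordinary differential equation.

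Consider a solution on $[0,\tau]$ with $r<r_0$, $y(0)\in E^+(0)$ and $y(\tau)\in E^-(\tau)$. We claim that
\be\label{apriori}
r\leq4\max\{\vartheta(0),\vartheta(\tau)\}\leq r_0/2 .
\ee
We may assume that $r$ is not identically zero. By convexity, its maximum is attained at the initial point with $\xi(r)\leq0$ or at the final point with $\xi(r)\geq0$. In both cases \eqref{cone} gives the claim.

Let $\Omega\subset[0,T]\times E^+(0)$ be the relatively open set of pairs $(\tau,y(0))$ whose solution exists on $[0,\tau]$ with $r<r_0$. Map such a pair to the component of $y(\tau)$ in $E^+(\tau)$. By \eqref{apriori}, the zero set of this map is a compact subset of $\Omega$. For $\tau=0$ the map is the identity of a ball. By homotopy invariance of the degree, it has a zero with $\tau=T$.

Thus there is an orbit with points $z(t)$ satisfying $d(z(t),\sigma(t))\leq4\max\{\vartheta(0),\vartheta(T)\}$ on $[0,T]$. The function
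$$
(p,p')\mapsto\big\|\xi(p)-\exp_p^{-1}(p')/d(p,p')\big\|
$$
has bounded derivative, in the Lipschitz sense, where $1/2\leq d(p,p')\leq3/2$. It vanishes at $(z(t),z(t+1))$ and equals $\vartheta(t)$ at $(\sigma(t),\sigma(t+1))$. This proves the lemma.\qed

For the rest of the section we suppose that Theorem \ref{pinched} fails. By \eqref{sum}, there is then $c_0>0$ with $\|BX\|\geq\|HX\|-\|X\|\geq c_0\|X\|$ on $\D$. For $X\in\D$, the Jacobi field $Y(t)=d\phi_t X$ satisfies $Y'=BY$. Hence $(\|Y\|^2)''\geq2c_0^2\|Y\|^2$, and
\be\label{hyp}
\|Y(t)\|^2\leq\frac{\max\{\|Y(t-\tau)\|^2,\|Y(t+\tau)\|^2\}}{\cosh(\sqrt2c_0\tau)}\cdot
\ee

\begin{lemma}\label{convex}
Given $\theta,\rho,C_0>0$, there are $T,\kappa>0$ with the following property. Let $f$ be a $C^2$ function on the $\rho$-neighborhood of $\phi_{[-T,T]}(x)$ with $\|\n f\|=1$ and $0\leq\n^2f\leq C_0$. If $\|J\n f(x)\|\geq\theta$, then
$$
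\xi f(\phi_Tx)-\xi f(\phi_{-T}x)\geq\kappa .
$$
\end{lemma}

\proof Take $T=2m$ for a large integer $m$ and suppose that the difference is less than $\kappa$. We write $o(1)$ for terms that tend to zero with $\kappa$, for fixed $m$, uniformly in $f$ and $x$.

For an integer $|j|<T$, consider $F=f\circ\phi_1+f\circ\phi_{-1}-2f$ on a ball of fixed small radius around $x_j=\phi_jx$. It is nonnegative, its gradient is uniformly H\"older continuous, and $F(x_j)\leq\kappa$. Therefore $\n F(x_j)=o(1)$.

Set $P_j=J\n f(x_j)$. Since the flow preserves $\D$ and $d\eta$, we have $J\n(f\circ\phi_t)=d\phi_{-t}J\n f$. Thus
$$
d\phi_{-1}P_{j+1}+d\phi_1P_{j-1}-2P_j=o(1).
$$
It follows that
$$
P_j=Y_0(j)+jY_1(j)+o(1),\quad|j|\leq T,
$$
where $Y_0,Y_1$ are Jacobi fields as in \eqref{hyp} and $Y_0(0)=P_0$.

For $\kappa$ small, $Y_1(j)=d\phi_{-1}P_{j+1}-P_j+o(1)$ is bounded for $|j|<T$ by a constant independent of $m$. If $m$ was chosen large, \eqref{hyp} gives $m\|Y_1(\pm m)\|\leq1$, and hence $\|Y_0(\pm m)\|\leq3$. A second use of \eqref{hyp} gives $\|P_0\|<\theta$, a contradiction.\qed

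For any $\zeta$, the function $\xi b_\zeta$ takes values in $[-1,1]$ and is nondecreasing along orbits. Lemma \ref{convex} therefore has the following consequence:
\begin{itemize}
\item[$(**)$] The time that an orbit spends in $\{|\xi b_\zeta|\leq1-\theta\}$ is bounded in terms of $\theta>0$, independently of the orbit and of $\zeta$.
\end{itemize}
Let $e^\pm(x)$ be the endpoints at infinity of the orbit of $x$, and set $\alpha_\zeta=\|\xi+\n b_\zeta\|$. These functions are uniformly Lipschitz. They are nondecreasing along orbits since $\alpha_\zeta^2=2+2\xi b_\zeta$.

\begin{lemma}\label{rays}
No orbit bounds a flat strip. Moreover, if $\zeta\in e^+(M)$ and $x\in M$, then
\begin{itemize}
\item[(i)] $\alpha_\zeta(\phi_{-t}x)\to0$ as $t\to+\infty$,
\item[(ii)] $\alpha_\zeta\leq C\alpha_\zeta(x)$ along the ray from $x$ to $\zeta$.
\end{itemize}
\end{lemma}

\proof Let $\gamma$ be an orbit with $\gamma(+\infty)=\zeta$, and let $\sigma_x$ be the line through $x$ that ends at $\zeta$. The function $f=d(\cdot,\sigma_x)$ is convex and nonincreasing along $\gamma$, so $\xi f\to0$ there. By Lemma \ref{convex}, the limit of $f$ cannot be positive. Thus $d(\sigma_x(t),\gamma)$ decreases to zero, and $\gamma$ bounds no flat strip.

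By Dini's theorem the convergence is locally uniform in $x$. Since $\alpha_\zeta$ vanishes on $\gamma$, also $\alpha_\zeta(\sigma_x(t))\to0$ locally uniformly. In particular,
$$
\beta(x)=\sup_{t\geq0}\alpha_\zeta(\sigma_x(t))
$$
is continuous.

By $(**)$, the limit in (i) is $0$ or $2$. In the second case $\alpha_\zeta=2$ along the whole orbit. Its backward half is then a ray to $\zeta$ along which $\alpha_\zeta$ does not tend to zero. This is impossible, and (i) follows.

Set $\delta_1=\delta_0/2C_1$ and $\mathcal W=\{\alpha_\zeta<\delta_1\}$. This set is invariant under the backward flow. By (i), that flow eventually carries any compact path into $\mathcal W$. Hence $\mathcal W$ is connected.

If $x\in\mathcal W$ and $\beta(x)\leq\delta_0$, then Lemma \ref{angle} with $T\to\infty$ gives $\beta(x)\leq C_1\alpha_\zeta(x)<\delta_0/2$. Since $\beta$ is continuous and vanishes on $\gamma\subset\mathcal W$, this estimate holds on all of $\mathcal W$. Outside $\mathcal W$ we have $\beta\leq2\leq2\alpha_\zeta/\delta_1$.\qed

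\noindent\emph{Proof of Theorem \ref{pinched}:} Fix an orbit $\gamma$. We claim that $\gamma(+\infty)$ lies in the closure of $e^-(M)$. Apply \eqref{cone} to $\sigma=\gamma$, and let $x_T=\exp_{\gamma(T)}y$ with $y\in E^-(T)$ of length $r_0$. By convexity,
$$
d(\phi_{-1}x_T,\gamma)\geq5r_0/4 .
$$
The ray from $\gamma(T)$ to $\zeta_T=e^-(x_T)$ stays within $r_0$ of $t\mapsto\phi_{-t}x_T$. At time one it is thus at distance at least $r_0/4$ from $\gamma$. Since the curvature is bounded, $\xi b_{\zeta_T}\leq1-\theta_0$ at $\gamma(T)$, with $\theta_0>0$ independent of $T$. Monotonicity and $(**)$ now force $\xi b_{\zeta_T}(\gamma(0))\to-1$ as $T\to\infty$. This means that $\zeta_T\to\gamma(+\infty)$, as claimed. Replacing $\xi$ by $-\xi$, we see that $\gamma(-\infty)$ lies in the closure of $e^+(M)$.

Given $\rho>0$, take open neighborhoods of the two ends of $\gamma$ as in Proposition \ref{ball}. Choose $x$ with $e^-(x)$ in that of $\gamma(+\infty)$. Choose $\zeta\in e^+(M)$ in that of $\gamma(-\infty)$, so close to this point that $\alpha_\zeta(\gamma(0))\geq1$. For large $t$, the ray from $\phi_{-t}x$ to $\zeta$ passes within distance $\rho$ of $\gamma(0)$. Lemma \ref{rays} gives
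$$
1\leq\alpha_\zeta(\gamma(0))\leq C\rho+C\alpha_\zeta(\phi_{-t}x).
$$
Letting $t\to\infty$, we reach a contradiction for $\rho$ small.\qed

\section{The proof of Theorem \ref{main}}

Now let $M^3$ satisfy $(*)$. The eigenvalues of $H$ on $\D$ are $\pm\lambda$, where $\lambda\geq1$ is smooth and bounded. Set
$$
w=\lambda-1\quad\text{and}\quad q=\lambda^2-1 .
$$
If $e$ is a unit field with $He=\lambda e$, then $e_1=(e+Je)/\sqrt2$ and $e_2=(e-Je)/\sqrt2$ satisfy
$$
Je_2=e_1,\quad Be_1=(\lambda-1)e_2,\quad Be_2=(\lambda+1)e_1 .
$$
Put $e_0=\xi$, $\lambda_i=e_i(\lambda)$ and $\omega_i=\<\n_{e_i}e_1,e_2\>$. We denote by $\n^h$ the component in $\D$ of the gradient, and define
$$
W=\omega_2e_1-\omega_1e_2\quad\text{and}\quad Z=Z_1e_1+Z_2e_2=\n^h\lambda+2\lambda W .
$$

\begin{lemma}\label{struct}
Set $k_i=-K(\xi,e_i)$ and $k=-K(e_1,e_2)$. Then $k_1+k_2=2q$, the matrix
\be\label{matrix}
\begin{pmatrix}k_1&\lambda_0&Z_1\\ \lambda_0&k_2&-Z_2\\ Z_1&-Z_2&k\end{pmatrix}
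\ee
is positive semidefinite, and
\be\label{div}
\dv W=k+\frac{k_2+qw}{\lambda}\cdot
\ee
\end{lemma}

\proof We have $[e_1,e_2]=2\xi-\omega_1e_1-\omega_2e_2$, $\dv e_1=\omega_2$ and $\dv e_2=-\omega_1$. From \eqref{ric},
$$
k_1=q-2\lambda\omega_0,\quad k_2=q+2\lambda\omega_0,\quad\<R_\xi e_1,e_2\>=-\lambda_0 .
$$
The definition of the curvature tensor gives $R(e_1,e_2)\xi=Z_1e_1-Z_2e_2$ and
$$
k=e_1(\omega_2)-e_2(\omega_1)+\omega_1^2+\omega_2^2-q-2\omega_0=\dv W-q-2\omega_0 .
$$
Eliminating $\omega_0$ yields \eqref{div}. The matrix \eqref{matrix} is the negative of the curvature operator in the basis $\xi\wedge e_1$, $\xi\wedge e_2$, $e_1\wedge e_2$. It is positive semidefinite since all two-vectors are decomposable.\qed

In particular,
\be\label{bounds}
\|Z\|^2\leq2qk\leq4\lambda wk,\quad\lambda_0^2\leq4\lambda wk_2,\quad|\lambda_0|\leq q,\quad\Ric\geq-2q-k .
\ee
If $w$ vanishes identically, then so do $k_1$, $k_2$, $Z$ and $W$. By \eqref{div} also $k=0$, and $M$ is flat. From now on we suppose that $w$ is not identically zero.

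For $s>0$ set $w_s=w+s$ and $X=W/w_s$. By \eqref{div},
\be\label{divX}
\dv X=\frac{k}{w_s}+\frac{k_2+qw}{\lambda w_s}+2\lambda\|X\|^2-\frac{\<X,Z\>}{w_s}\cdot
\ee

\begin{lemma}\label{harnack}
For $L,\delta>0$ there is $c>0$ such that $w(x)\geq c$ whenever $w\geq\delta$ at some point within distance $L$ of $x$. In particular, $w>0$ on $M$. Moreover, all $u\in C_c^\infty(M)$ satisfy
\be\label{H1}
\int\frac{k+k_2}{w}\,u^2\leq C\int\|\n u\|^2
\ee
and
\be\label{H2}
\int\Big(\frac q\lambda+\frac{\|\n\log w\|^2}{4\lambda^2}\Big)u^2\leq\int\|\n u\|^2 .
\ee
\end{lemma}

\proof By \eqref{bounds} we have $\<X,Z\>/w_s\leq2k/3w_s+3\lambda\|X\|^2/2$. Hence
$$
\dv X\geq\frac{k}{3w_s}+\frac{k_2}{\lambda w_s}+\frac12\|X\|^2 .
$$
Again by \eqref{bounds}, a constant multiple of the right-hand side dominates $\|\n\log w_s\|^2$. Multiplying by $u^2$ and integrating by parts, we get
\be\label{H0}
\int\Big(\frac{k+k_2}{w_s}+\|\n\log w_s\|^2\Big)u^2\leq C\int\|\n u\|^2 .
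\ee

Let $x$ be as in the statement and $s\leq1$. In this paragraph constants may depend on $L$ and $\delta$. By Proposition \ref{reg}, we have $w\geq\delta/2$ on a ball of definite radius inside $B_{L+3}(x)$. Then \eqref{H0} and the Poincar\'e inequality bound $\log w_s$ in $W^{1,2}(B_{L+3}(x))$. Use Fermi coordinates around $\phi_{[0,1]}(x)$, which are uniformly bi-Lipschitz up to radius one. Radial integration and the Cauchy-Schwarz inequality show that the mean of $\log w_s$ on the cylinder of radius $r\leq1/2$ is at least $-C-C\sqrt{|\log r|}$. On the other hand, $|\lambda_0|\leq q$ and Proposition \ref{reg} give $w\leq Cw(x)+C\sqrt r$ on that cylinder. Letting $s\to0$,
$$
Cw(x)+C\sqrt r\geq\exp\big(-C-C\sqrt{|\log r|}\big).
$$
A sufficiently small fixed $r$ gives $w(x)\geq c$.

We may now take $s=0$ in \eqref{divX} and \eqref{H0}, and \eqref{H1} follows. Since $Z/w-2\lambda X=\n^h\log w$, we obtain from \eqref{bounds} and \eqref{divX} that
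\begin{align*}
\dv X&\geq\frac q\lambda+\frac{\lambda_0^2}{4\lambda^2w^2}+\frac1{4\lambda}\Big\|\frac Zw-2\lambda X\Big\|^2+\lambda\|X\|^2\\
&\geq\frac q\lambda+\frac{\|\n\log w\|^2}{4\lambda^2}+\|X\|^2 .
\end{align*}
Integration against $u^2$ yields \eqref{H2}.\qed

Where $w$ is small, the term $q/\lambda$ in \eqref{H2} only just matches the term $\frac12\Ric\approx-q$ in Proposition \ref{conf}. We need a strict gain, and it comes from the rotation of $\xi$.

\begin{lemma}\label{gain}
There is $\epsilon>0$ such that all $u\in C_c^\infty(M)$ satisfy
\be\label{H3}
(1+\epsilon)\int\min\{q/\lambda,\epsilon\}\,u^2\leq\int\|\n u\|^2 .
\ee
\end{lemma}

\proof Suppose not. Then, for each $\epsilon>0$, there is $V\in C_c^\infty(M)$ with $0\leq V\leq\min\{q/\lambda,\epsilon\}$ and
$$
\mu=\inf_u\frac{\int\|\n u\|^2}{\int Vu^2}<1+\epsilon .
$$
By \eqref{H2} and Rellich's theorem, the infimum is attained in the completion of $C_c^\infty(M)$ in the Dirichlet norm. Inequalities such as \eqref{H1} extend to that space by Fatou's lemma. We obtain a smooth function $u$ with
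$$
-\Delta u=\mu Vu,\quad\int\|\n u\|^2=1,\quad\int(\Delta u)^2\leq\mu\epsilon .
$$
Set $u_i=e_i(u)$. We will show that $\int u_i^2=o(1)$ as $\epsilon\to0$ for $i=0,1,2$, which is a contradiction.

Consider the positive semidefinite operator on $\D$ given by
$$
S=\frac1{4w}\begin{pmatrix}k_2&\lambda_0\\ \lambda_0&k_1\end{pmatrix},
$$
whose trace is $(\lambda+1)/2$. Let $X=W/w=X_1e_1+X_2e_2$. Evaluating \eqref{matrix} on $(X_1,-X_2,-2)$ gives
$$
\frac{\<X,Z\>}{w}\leq\frac kw+\frac{\lambda+1}{2}\|X\|^2-\<SX,X\> .
$$
Hence $\dv X\geq q/\lambda+\<(I+S_1)X,X\>$ with $S_1=S+\frac32wI$. Integrating against the square of a test function and passing to the completion, we get
$$
\frac1\mu\leq\int\frac q\lambda u^2\leq\int\<(I+S_1)^{-1}\n^hu,\n^hu\>
\leq1-\int u_0^2-c\int\<S_1\n^hu,\n^hu\>,
$$
because $S_1$ is bounded. Therefore
\be\label{small}
\int\big(u_0^2+w\|\n u\|^2+\<S\n^hu,\n^hu\>\big)=o(1).
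\ee

Since $M$ is complete with bounded curvature, the Bochner formula with cutoff functions shows that $\n^2u\in L^2$ and
$$
\int\|\n^2u\|^2\leq\int(\Delta u)^2+\int(2q+k)\|\n u\|^2 .
$$
Applying \eqref{H1} to the function $\|\n u\|\in W^{1,2}(M)$, we find
\be\label{kk}
\int\frac{k+k_2}{w}\|\n u\|^2\leq C\int\|\n^2u\|^2 .
\ee
Write $k=\sqrt{k/w}\,\sqrt{kw}$ and recall that $k$ is bounded. Then \eqref{small} and \eqref{kk} give $\int k\|\n u\|^2\leq o(1)\|\n^2u\|_{L^2}$. It follows that $\int\|\n^2u\|^2=o(1)$.

The triangle inequality for the seminorm defined by $S$ yields
$$
u_2^2\leq\frac{k_1+k_2}{4w}u_2^2\leq2\<S\n^hu,\n^hu\>+\frac{k_2}{2w}\|\n u\|^2 .
$$
Thus $\int u_2^2=o(1)$ by \eqref{small} and \eqref{kk}. Finally, $J\n u=u_2e_1-u_1e_2$ has divergence $2u_0$, and hence
$$
\dv(u_0J\n u)=2u_0^2+\n^2u(\xi,J\n u)+wu_2^2-(\lambda+1)u_1^2 .
$$
This vector field and its divergence are integrable, so the right-hand side has integral zero. We conclude that $\int u_1^2=o(1)$.\qed

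\begin{lemma}\label{length}
There are $\delta>0$ and a conformal metric $\hat g$ on $M$ with the following property. Let $\gamma\colon[0,\ell]\to\{w\leq\delta\}$ be a minimizing geodesic of $\hat g$, parametrized by the original arc length. If $w(\gamma(s_0))\geq w_0>0$ for some $s_0>0$, then $\ell$ is bounded by a number $L(s_0,w_0)\geq s_0$ independent of $\gamma$.
\end{lemma}

\proof Divide \eqref{H1} by $C$, and add it to \eqref{H2} and \eqref{H3} with the respective weights $a$, $1/2$ and $1/2-a$. Choose $a>0$ so small that $1/2+(1/2-a)(1+\epsilon)=1+\epsilon_1$ with $\epsilon_1>0$. The resulting potential is nonnegative. For $\delta$ small, on $\{w\leq2\delta\}$ it dominates
$$
q+\frac k2+\epsilon_1w+\frac19\|\n\log w\|^2 .
$$
Multiply this function by a cutoff that equals one on $\{w\leq\delta\}$ and vanishes on $\{w\geq2\delta\}$. Let $\hat g$ be the metric given by Proposition \ref{conf} for the product. With $U=\log w\circ\gamma$, the last inequality in \eqref{bounds} gives
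$$
\int_0^\ell\Big(\epsilon_1w+\frac19U'^2\Big)\chi^2\,ds\leq\int_0^\ell\chi'^2\,ds .
$$

We may assume that $\tau=\log(\ell/s_0)-1>0$. Put $s=s_0e^t$ and $\chi=\sqrt s\,\theta(t)$. Here $\theta=1$ on $[0,\tau]$, $\theta=0$ outside $[-1,\tau+1]$, and $\theta$ is affine on the two remaining intervals. Then
\be\label{ode}
\int_0^\tau\Big(\epsilon_1ws^2+\frac19\Big(\frac{dU}{dt}\Big)^2\Big)dt\leq\frac\tau4+3 .
\ee
The same inequality holds with $\tau$ replaced by any $t\in[0,\tau]$. By the Cauchy-Schwarz inequality, $U$ changes by at most $3t/2+9$ between $s_0$ and $s_0e^t$. Hence $ws^2\geq w_0s_0^2e^{t/2-9}$. Inserting this in \eqref{ode} bounds $\tau$.\qed

\noindent\emph{Proof of Theorem \ref{main}:} Let $\delta$ and $\hat g$ be as in Lemma \ref{length}. By Proposition \ref{reg}, there is $s_0>0$ such that $w$ changes by at most $\delta/2$ over distance $s_0$. Set $L=L(s_0,\delta/2)$.

Theorem \ref{pinched} says that $\inf w=0$. By Lemma \ref{harnack}, there is then a point $x$ such that $w<\delta$ on the closed ball of radius $L$ around $x$. Let $w_0>0$ be the minimum of $w$ on that ball, and take $R>L(s_0,w_0)$.

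The set $\Omega=\{w<\delta\}\cap B_R(x)$ is open and relatively compact. Thus there is a $\hat g$-shortest curve $\gamma$ from $x$ to $\partial\Omega$, and it lies in $\{w\leq\delta\}$. If $\gamma$ ends on $\partial B_R(x)$, then its length is at least $R$, against Lemma \ref{length}. Otherwise it ends at a point where $w=\delta$, and its length exceeds $L$. This contradicts Lemma \ref{length} applied to the reversed curve.

Hence $w$ vanishes identically, and $M$ is flat.\qed

\end{document}
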